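\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Pb}{P_{\mathrm{b}}}
\newcommand{\Pmm}{P_{\mathrm{mm}}}
\newcommand{\Pcrt}{P_{\mathrm{CRT}}}
\DeclareMathOperator{\sign}{sign}

\title{\bf How much must a randomization test impute?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

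\begin{abstract}
A conditional randomization test can be computed when its statistic is imputable across a whole conditioning set. Comparing assignments two at a time requires much less, but the resulting p-value is valid only up to a factor of two. This article gives a pairwise p-value that is valid at the nominal level for every finite design and every antisymmetric comparison. One sharp inequality contains both the validity theorem of Zhang and Zhao (2023) and the factor-two theorem for pairwise tests. A special case with no tuning parameter uniformly improves the minimization-based pairwise test and the jackknife-minmax, and cannot itself be improved except at ties. We then ask whether every valid test is dominated by a pairwise one. For hypotheses defined by exposure functions, an extension of our construction dominates every valid test with open convex rejection regions. It dominates all valid tests if and only if the hypothesis has no cycle. No anticipation is such a hypothesis, whereas no interference in a Bernoulli trial is not.
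\end{abstract}

\section{Introduction}

The randomization test of Fisher (1935) and Pitman (1937) compares the realized treatment assignment with those that might have been drawn. The comparison is possible because a sharp null hypothesis reveals the outcomes under all of them. Hypotheses about spillover, carryover or anticipation reveal only some outcomes. The usual remedy is to condition on a set of assignments within which enough is revealed (Aronow, 2012; Athey et al., 2018; Basse et al., 2019; Puelz et al., 2022).

Zhang and Zhao (2023) placed these conditional randomization tests (CRTs) in one framework. Let $\rho$ be the conditional distribution of the assignment, and let $T$ be a statistic whose small values are evidence against the hypothesis. Their Theorem 1 shows that
\begin{equation}\label{eq:crt}
\Pcrt(z)=\rho\{z^*:T(z^*)\le T(z)\}
\end{equation}
is valid when the conditioning sets form a partition, and their Theorem 2 lets the analyst randomize the conditioning. To guarantee that \eqref{eq:crt} can be computed, they ask that $T$ be imputable. In effect, $T$ may use only the outcomes shared by every assignment in the conditioning set. The aim of this article is to extend their theorems, at the same nominal level, to tests that use the outcomes shared by each \emph{pair} of assignments, and to determine how far such an extension can go.

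\subsection{Conditional tests vs.\ Pairwise tests}

The closest earlier work is that of Zhong (2024), who introduced pairwise imputable statistics. Write $t(z,z^*)$ for the statistic of assignment $z$ computed on the outcomes that it shares with $z^*$. In our sign convention, Zhong's p-value is
\begin{equation}\label{eq:pirt}
P_0(z)=\rho\{z^*:t(z^*,z)\le t(z,z^*)\},
\end{equation}
and its guarantee is $\PP(P_0\le\alpha)\le2\alpha$. Liu and Zhong (2026) give a conditional version with the same factor. The factor comes from counting wins in a tournament (Landau, 1953). It also appears in the jackknife+ (Barber et al., 2021), permutation-augmented regression (Guan, 2024) and approximate conformal prediction (Bhattacharyya et al., 2026), and it cannot simply be dropped (Barber et al., 2021; Li et al., 2026).

Apart from doubling $P_0$, two routes to the nominal level are known to us. One compares $P_0$ with a random threshold, as proposed for the jackknife+ in arXiv:2612.13491. The other uses the least favourable value of the observed statistic,
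\begin{equation}\label{eq:mm}
\Pmm(z)=\rho\{z^*:t(z^*,z)\le\textstyle\max_{z'}t(z,z')\}.
\end{equation}
This is the idea behind Zhong's minimization-based test, the jackknife-minmax of Barber et al.\ (2021), and the residual permutation test of Wen et al.\ (2025). Neither doubling nor a random threshold returns \eqref{eq:crt} when the statistic is imputable, and a single uninformative pair can ruin \eqref{eq:mm}.

\subsection{Counting comparisons vs.\ Weighing them}

Our proposal is to record the margin of each comparison. The p-value is the largest probability of a set of assignments against which the realized one is not ahead on average. We prove three results.

First, this p-value $P$ satisfies
\[
\PP(P\le\alpha\ \text{ or }\ P_0\le\beta)\le\alpha+\beta,\qquad 0\le\beta\le\alpha.
\]
The case $\beta=0$ is validity at the nominal level, and it contains both theorems of Zhang and Zhao. The case $\beta=\alpha$ is the factor-two theorem. Second, the inequality is sharp and the p-values are admissible apart from ties. Third, we identify exactly the level-set hypotheses for which pairwise tests, in an extended form, dominate every valid test. We do the same for CRTs with imputable statistics.

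\subsection{An overview of the article}

Section~\ref{sec:example} shows by example that imputability can cost almost all power. Section~\ref{sec:theory} states the three theorems. Section~\ref{sec:practical} discusses computation and the choice of comparison. Section~\ref{sec:examples} applies the theory to anticipation, interference and conformal prediction, and Section~\ref{sec:discussion} describes its limits. The longer proofs are in the Appendix.

\textbf{Notation.} We write $[N]=\{1,\dots,N\}$ and $a_+=\max(a,0)$, and $x_{\cI}$ is the part of a vector $x$ indexed by $\cI$. We set $\max\emptyset=-\infty$ and $\min\emptyset=\infty$.

\section{An illustrative example: Anticipation of a randomly timed intervention}
\label{sec:example}

\subsection{Trial background}

A market is observed for $N$ periods. An intervention starts just after period $Z$, which is drawn uniformly from $[N]$. The hypothesis of no anticipation says that $Y_i(z)=x_i$ for all $i\le z$, for some unknown $x_1,\dots,x_N$. It leaves later outcomes unrestricted. Suppose that in fact the news leaks one period early:
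\[
Y_i(z)=x_i+\theta\,1\{i=z\},\qquad i\le z.
\]

\subsection{Results: Conditional tests vs.\ Pairwise tests}

Every level-$\alpha$ CRT with an imputable statistic has power at most $2\alpha$, whatever $x$ and $\theta$ are and however the conditioning is randomized. To see this, let $m$ be the earliest time in the support of $\rho$. If it is the only one, the p-value is $1$. Otherwise the statistic can depend only on the first $m$ outcomes. When $Z>m$ these are the same as under the null, so such assignments contribute at most $\alpha$ to the conditional rejection probability. The assignment $Z=m$ can be rejected only if $\rho(m)\le\alpha$.

Now call period $j$ a record if its outcome exceeds all earlier ones. Let $t(z,z^*)=N+1$ if $z<z^*$ and $z$ is not a record, and let $t(z,z^*)=z$ otherwise. This uses only outcomes shared by $z$ and $z^*$. When period $Z$ is a record, the p-value \eqref{eq:bottleneck} below equals the number of records up to $Z$ divided by $N$, and it needs no doubling. If the $x_i$ are i.i.d.\ on $[0,1]$ and $\theta>1$, then $Z$ is always a record and the expected number of records is at most $2+\log N$. By Markov's inequality the power is at least $1-(2+\log N)/(\alpha N)$, which tends to one.

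This example is simple enough that validity can be checked by hand, and \eqref{eq:mm} gives the same answer. The theory below covers comparisons that have no such special structure.

\section{A general theory for pairwise randomization tests}
\label{sec:theory}

\subsection{Potential outcomes and conditioning}

We use the setting of Zhang and Zhao (2023). The assignment $Z$ takes values in a finite set $\cZ$. The schedule $W=(Y(z):z\in\cZ)$ lists the potential outcome vectors $Y(z)\in\mathbb R^N$, and we observe $Z$ and $Y(Z)$. A hypothesis $H$ is a set of schedules.

\begin{assumption}\label{ass:rand}
$Z$ is independent of $W$ and has a known positive mass function $\pi$. The analyst conditions on a countably valued variable $G$ that is a known function of $(Z,V)$, where $V$ has a known distribution and is independent of $(Z,W)$.
\end{assumption}

A constant $G$ gives an unconditional test, and a function of $Z$ alone gives a partition. Let $\pi_g$ be the distribution of $Z$ given $G=g$, and let $\cS_g$ be its support. Given $(G,W)$, the assignment has distribution $\pi_G$. We usually fix $(g,W)$, write $\rho=\pi_g$ and $\cS=\cS_g$, and suppress $(g,W)$ elsewhere. A statistic $T$ is \emph{imputable} if, under $H$, the value $T(z^*)$ is determined by $Y(z)$ for all $z,z^*\in\cS$.

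\subsection{Pairwise randomization tests}

\begin{definition}
A \emph{contrast} is a real function $\Delta(z,z^*)=\Delta_g(z,z^*,W)$ on $\cS\times\cS$ with $\Delta(z,z^*)=-\Delta(z^*,z)$. It is \emph{pairwise imputable} if, under $H$, the value $\Delta(z,z^*)$ is determined by $Y(z)$ for all $z,z^*\in\cS$.
\end{definition}

Thus a comparison must be known to the two assignments concerned, but to no third one. A typical contrast is $t(z,z^*)-t(z^*,z)$. We say that $z$ \emph{loses} to $z^*$ if $\Delta(z,z^*)\ge0$. For $\cR\subseteq\cS$, put
\[
\sigma(z,\cR)=\sum_{z^*\in\cR}\rho(z^*)\Delta(z,z^*).
\]

\begin{definition}
The \emph{counting p-value} and the \emph{pairwise p-value} of a contrast are
\begin{equation}\label{eq:P}
P_0(z)=\rho\{z^*:\Delta(z,z^*)\ge0\},\qquad
P(z)=\max\{\rho(\cR):z\in\cR\subseteq\cS,\ \sigma(z,\cR)\ge0\}.
\end{equation}
\end{definition}

We always have $P\ge P_0$, because $P$ adds to the losses of $z$ as many wins as the margins of those losses can offset. Antisymmetry gives $\sum_{z\in\cR}\rho(z)\sigma(z,\cR)=0$, and hence the following fact.

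\begin{lemma}\label{lem:key}
Every nonempty $\cR\subseteq\cS$ contains a $z$ with $\sigma(z,\cR)\ge0$.
\end{lemma}

\begin{theorem}[Validity]\label{thm:valid}
Under Assumption~\ref{ass:rand}, for every contrast and all $\alpha,\beta\ge0$,
\begin{equation}\label{eq:main}
\PP\{P(Z)\le\alpha\ \text{ or }\ P_0(Z)\le\beta\mid G,W\}\le\max(\alpha,\beta)+\beta.
\end{equation}
In particular, $\PP\{P(Z)\le\alpha\mid G,W\}\le\alpha$. If the contrast is pairwise imputable, both p-values can be computed from $(Z,Y(Z),G)$ under $H$.
\end{theorem}

\subsection{The bottleneck p-value}

A \emph{pairwise statistic} is a real array $t(z,z^*)$ on $\cS\times\cS$. It is pairwise imputable if, under $H$, both $t(z,z^*)$ and $t(z^*,z)$ are determined by $Y(z)$. Let
\[
\tau(z)=\max\{t(z,z^*):z^*\ne z,\ t(z^*,z)\le t(z,z^*)\}
\]
be the least favourable value of the statistic among the comparisons that $z$ loses. The \emph{bottleneck p-value} is
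\begin{equation}\label{eq:bottleneck}
\Pb(z)=\rho\big(\{z\}\cup\{z^*:\ t(z,z^*)\le\tau(z)\text{ and }t(z^*,z)\le\tau(z)\}\big).
\end{equation}
It can be computed whenever $t$ is pairwise imputable.

\begin{proposition}\label{prop:bottleneck}
For every pairwise statistic there is a contrast whose counting p-value is \eqref{eq:pirt} and for which
\[
P_0\le P\le\Pb\le\Pmm.
\]
Hence \eqref{eq:main} holds with $\Pb$ in place of $P$. If $t(z,\cdot)$ is constant, then $P_0(z)=P(z)=\Pb(z)$.
\end{proposition}

For $t(z,z^*)=T(z)$, the three p-values $P_0$, $P$ and $\Pb$ all equal \eqref{eq:crt}. So Theorems 1 and 2 of Zhang and Zhao (2023) are special cases of Theorem~\ref{thm:valid}.

The gain over $\Pmm$ can be large. Let $\rho$ be uniform on 100 assignments. Suppose that $t(z,z^*)=-2$ except against one assignment $z'$ that shares few outcomes with $z$, for which $t(z,z')=0$ and $t(z',z)=1$. Of the other 98 values $t(z^*,z)$, suppose that 3 are at most $-2$ and 49 are at most $0$. Then
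\[
\Pb(z)=0.04,\qquad 2P_0(z)=0.08,\qquad \Pmm(z)=0.50.
\]

\subsection{Optimality}

Fix $\rho$. A \emph{rule} $q$ assigns to each $z$ a number $q(z)\ge0$ that depends on the array only through $t(z,\cdot)$ and $t(\cdot,z)$. It is \emph{valid} if $\rho\{z:q(z)\le\alpha\}\le\alpha$ for every array and every $\alpha\ge0$. In the next theorem, $P$ is formed from
\begin{equation}\label{eq:f}
\Delta(z,z^*)=f(t(z,z^*))-f(t(z^*,z)),
\end{equation}
where $f:\mathbb R\to\mathbb R$ is continuous, strictly increasing and unbounded.

\begin{theorem}[Optimality]\label{thm:opt}
\leavevmode
\begin{enumerate}
\item[(a)] For every $\rho$, the rules $P$ and $\Pb$ are admissible apart from ties. A valid rule $q\le P$ has $q(z)=P(z)$ whenever the maximum in \eqref{eq:P} is attained with $\sigma(z,\cR)>0$ or with $\cR=\{z\}$. A valid rule $q\le\Pb$ has $q(z)=\Pb(z)$ whenever $t(z^*,z)\ne\tau(z)$ for all $z^*\ne z$.
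\item[(b)] Let $\rho$ be uniform. Among the valid rules that apply one symmetric, nondecreasing, quasi-convex function to $(\Delta(z,z^*))_{z^*\ne z}$, the rule $P$ is pointwise smallest.
\item[(c)] The bound \eqref{eq:main} is sharp. Let $\rho$ be uniform on $n$ points, and let $\alpha=k/n$ and $\beta=(l+1)/n$ for integers $0\le l<k$ with $k+l\le n$. Then some array has
\[
\rho\{\Pb\le\alpha\ \text{ or }\ P_0\le\beta\}\ge\alpha+\beta-1/n.
\]
\end{enumerate}
\end{theorem}

One might hope for a valid rule that never exceeds $2P_0$ and equals $P_0$ when the observed statistic does not vary with the comparison. No such rule exists, and the exact trade-off is as follows.

\begin{corollary}\label{cor:frontier}
Let $1\le c_1\le c_2<\infty$. Consider rules with $q(z)\le c_2P_0(z)$ always and $q(z)\le c_1P_0(z)$ whenever $t(z,\cdot)$ is constant. A valid such rule exists for every finite $\cS$ and every $\rho$ if and only if
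\[
1/c_1+1/c_2\le1.
\]
In that case $\min(c_1\Pb,\,c_2P_0)$ is one.
\end{corollary}

A union bound with the factor-two theorem would require $1/c_1+2/c_2\le1$.

\subsection{Completeness}
\label{sec:complete}

The strongest converse to a validity theorem would say that nothing is lost by using only the tests it covers. We settle this for the level-set hypotheses of Zhang and Zhao (2023):
\[
H:\quad Y_i(z)=Y_i(z^*)\ \text{ whenever }\ D_i(z)=D_i(z^*).
\]
Here the $D_i$ are known exposure functions, and the outcomes are otherwise unrestricted real numbers. Hypotheses that concern only some exposures are included by giving each remaining assignment an exposure label of its own.

Call a pair $v=(i,d)$ with $d\in D_i(\cZ)$ a \emph{cell}. A schedule in $H$ is an arbitrary real vector $x$ indexed by the cells, and assignment $z$ reveals $x_{\cO_z}$, where $\cO_z=\{(i,D_i(z)):i\in[N]\}$. A function of $x$ that is determined both by $x_{\cI}$ and by $x_{\cJ}$ is determined by $x_{\cI\cap\cJ}$. So an imputable statistic may use exactly the cells in $\bigcap_{z\in\cS}\cO_z$, whereas a pairwise imputable $\Delta(z,z^*)$ may use those in $\cO_z\cap\cO_{z^*}$.

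The argument for validity allows a different contrast for each set.

\begin{definition}
An \emph{extended pairwise test} specifies, for each $g$ and each nonempty $\cR\subseteq\cS_g$, a fixed nonempty set $\cC_{\cR}\subseteq\cR$ and a pairwise imputable contrast $\Delta_{\cR}$. Its p-value is
\begin{equation}\label{eq:ext}
P(z)=\max\Big\{\rho(\cR):\ z\in\cC_{\cR},\ \sum_{z^*\in\cC_{\cR}}\rho(z^*)\Delta_{\cR}(z,z^*)\ge0\Big\}.
\end{equation}
\end{definition}

This p-value is valid given $(G,W)$. Indeed, if $\cR=\{z:P(z)\le\alpha\}$ is nonempty, Lemma~\ref{lem:key} applied to $\cC_{\cR}$ and $\Delta_{\cR}$ gives a $z\in\cR$ with $\rho(\cR)\le P(z)\le\alpha$.

We compare such tests with all others. A function $p(z,y)\in[0,1]$ is a \emph{valid p-value} if $\pi\{z:p(z,x_{\cO_z})\le\alpha\}\le\alpha$ for all $x$ and all $\alpha\ge0$.\footnote{These statements concern a fixed schedule and a finite $\cZ$, so no measurability in $x$ is required.} A test \emph{dominates} $p$ if its p-value is at most $p(z,x_{\cO_z})$ for all $x$, all $g$ and all $z\in\cS_g$. Every possible data set $(z,y)$ arises from some $x$, so a dominating test is at least as powerful at every level against every alternative.

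\begin{definition}
A \emph{cycle} of $H$ consists of $k\ge3$ distinct assignments $z_1,\dots,z_k$ and cells $v_1,\dots,v_k$ such that $v_j\in\cO_{z_l}$ exactly when $l\in\{j,j+1\}$, with indices taken modulo $k$.
\end{definition}

\begin{theorem}[Completeness]\label{thm:complete}
Let $H$ be a level-set hypothesis and let $\pi$ be any design satisfying Assumption~\ref{ass:rand}.
\begin{enumerate}
\item[(a)] Every valid p-value that is upper semicontinuous and quasi-convex in $y$ is dominated by an unconditional extended pairwise test with affine contrasts.
\item[(b)] Every valid p-value is dominated by an extended pairwise test if and only if $H$ has no cycle. In that case the test can be taken to be unconditional.
\item[(c)] Every valid p-value is dominated by a CRT with an imputable statistic if and only if each cell is revealed either by all assignments or by only one.
\end{enumerate}
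\end{theorem}

The ``only if'' statements allow any conditioning variable $G$. By part (c), imputable CRTs suffice only for a hypothesis that is sharp on some units and silent on the others.

Having no cycle is the $\beta$-acyclicity of Fagin (1983). The role of acyclicity is suggested by the theorem of Vorob'ev (1962) on extending consistent marginal distributions; see Berrett and Samworth (2023) for a use of that problem in testing with missing data. The elimination step in our proof adapts that of Yannakakis (1981), and the separation argument for part (a) is that of Dubovitskii and Milyutin (1965).

\section{Practical methods for pairwise tests}
\label{sec:practical}

\subsection{Monte Carlo}

For general $\rho$, computing \eqref{eq:P} is a knapsack problem. For uniform $\rho$ it requires only sorting, and sampling reduces every design to that case.

\begin{corollary}\label{cor:mc}
Let $(\Delta_{ab})_{a,b\in[n]}$ be a random antisymmetric matrix whose distribution is invariant under simultaneous permutations of rows and columns. Let $\delta_1\ge\dots\ge\delta_{n-1}$ be the off-diagonal entries of its last row. Then
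\[
\widehat P=\frac{1+\max\{k\in\{0,\dots,n-1\}:\delta_1+\dots+\delta_k\ge0\}}{n},\qquad
\widehat P_0=\frac{1+\#\{j:\delta_j\ge0\}}{n}
\]
satisfy $\PP(\widehat P\le\alpha\text{ or }\widehat P_0\le\beta)\le\max(\alpha,\beta)+\beta$. The same holds for $\Pb(n)$ and $P_0(n)$ computed with uniform weights from an array $(t_{ab})$ with this invariance.
\end{corollary}

Indeed, Theorem~\ref{thm:valid} and Proposition~\ref{prop:bottleneck} bound the fraction of rows at which the event occurs, and every row has the same probability. To test $H$, draw $Z_1,\dots,Z_{n-1}$ independently from $\pi_G$, put $Z_n=Z$, and apply the corollary given $(G,W)$ to $\Delta(Z_a,Z_b)$ or $t(Z_a,Z_b)$. This uses the same evaluations of the statistic as the Monte Carlo version of \eqref{eq:pirt}.

\subsection{Buffered probabilities}

If $\sigma(z,\cR)\ge0$ and $c\ge0$, then $\rho(\cR)\le\sum_{z^*\in\cR}\rho(z^*)\{1+c\Delta(z,z^*)\}$. Therefore
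\begin{equation}\label{eq:buffer}
P(z)\le\inf_{c\ge0}\ \sum_{z^*\in\cS}\rho(z^*)\{1+c\Delta(z,z^*)\}_+,
\end{equation}
and the right side is also a valid p-value. In reliability theory it is known as the buffered probability that $\Delta(z,\cdot)$ exceeds zero (Rockafellar and Royset, 2010; Mafusalov and Uryasev, 2018). No correction is needed for minimizing over $c$. For $\Delta=\sign\{t(z,z^*)-t(z^*,z)\}$, the choice $c=1$ gives twice the counting p-value with ties counted as one half. So the doubled test is also dominated by a member of our class.

\subsection{Stable statistics}

When two assignments typically share most outcomes, $t(z,z^*)$ may be close to a statistic $T(z)$ that uses all the outcomes of $z$. An analyst who knew $W$ would use \eqref{eq:crt} with this $T$. An exponential contrast comes close to that benchmark.

\begin{proposition}\label{prop:stable}
Let $t$ and $T$ take values in $[0,1]$, let $F(a)=\rho\{T\le a\}$, and use \eqref{eq:f} with $f(a)=e^{\lambda a}$, $\lambda>0$. Fix $z$ and $\eta>0$. Let $\delta$ be the $\rho$-probability of those $z^*$ for which $|t(z,z^*)-T(z)|>\eta$ or $|t(z^*,z)-T(z^*)|>\eta$. Then
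\[
F(T(z)-2\eta)-\delta\ \le\ P_0(z)\ \le\ P(z)\ \le\ F(T(z)+3\eta)+e^{-\lambda\eta}+2\delta e^{\lambda}.
\]
\end{proposition}

Consider a sequence of experiments in which $F$ converges to a continuous distribution function, $\eta\to0$, $\lambda\eta\to\infty$, and $\delta e^\lambda\to0$ in probability at $z=Z$. Then $P(Z)-\Pcrt(Z)\to0$ in probability, under the null or an alternative. The doubled counting p-value instead approaches $2\Pcrt(Z)$. Validity does not depend on any of these conditions.

\section{Examples of pairwise (quasi-)randomization tests}
\label{sec:examples}

\subsection{Tests of no anticipation}

Let $z$ be a treatment path, let $i$ index time, and take $D_i(z)=(z_1,\dots,z_i)$. This includes Section~\ref{sec:example} and the hypothesis tested by Liu and Zhong (2026) in switchback experiments. For any two cells, the sets of assignments that reveal them are nested or disjoint. In a cycle, the sets for $v_1$ and $v_2$ would overlap without being nested. So there is no cycle, and extended pairwise tests dominate every valid p-value for no anticipation, in every design.

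\subsection{Tests of no interference}

Take $D_i(z)=z_i$ and $\cZ=\{0,1\}^N$ with $N\ge2$. Hold all but the first two treatments at zero. The assignments beginning $00,01,11,10$ form a cycle with the cells $(1,0),(2,1),(1,1),(2,0)$. Hence some valid test is dominated by no extended pairwise test. The one constructed in our proof is a form of the Bell inequality of Clauser et al.\ (1969), whose connection with interference was pointed out by Robins et al.\ (2015). Theorem~\ref{thm:complete}(a) still applies, so nothing is lost among tests with open convex rejection regions $\{y:p(z,y)<\alpha\}$.

\subsection{Conformal prediction}

Let $(X_i,Y_i)_{i\in[N]}$ be exchangeable, with $Y_N$ unobserved. Let $\hat\mu_{-ij}$ be fitted by a symmetric algorithm without observations $i$ and $j$, and put $t_{ij}=-|Y_i-\hat\mu_{-ij}(X_i)|$. For $j<N$ and a candidate value $y$ of $Y_N$, write
\[
r_j=|Y_j-\hat\mu_{-jN}(X_j)|,\qquad e_j(y)=|y-\hat\mu_{-jN}(X_N)|,
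\]
and let $\kappa(y)=\min\{e_j(y):e_j(y)\le r_j\}$. By Corollary~\ref{cor:mc}, the set
\begin{equation}\label{eq:conformal}
\big\{y:\ 1+\#\{j<N:\min(e_j(y),r_j)\ge\kappa(y)\}>\alpha N\big\}
\end{equation}
covers $Y_N$ with probability at least $1-\alpha$. It needs only the leave-one-out fits.

The jackknife-minmax interval of Barber et al.\ (2021) has the same guarantee. It widens the range of the predictions $\hat\mu_{-jN}(X_N)$ on each side by $\hat q$, the $\lceil(1-\alpha)N\rceil$-th smallest $r_j$. If $y$ lies outside that interval, then $\kappa(y)>\hat q$, so the count in \eqref{eq:conformal} is at most $N-1-\lceil(1-\alpha)N\rceil\le\alpha N-1$. Thus \eqref{eq:conformal} is always contained in the jackknife-minmax interval.

\section{Discussion}
\label{sec:discussion}

A randomization test does not have to impute a ranking of all the assignments in its conditioning set. For validity at the nominal level, it is enough that every two assignments agree on how they compare. Conditioning remains available, but it is no longer needed to make the p-value computable.

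The results have limits. A pairwise p-value can exceed $2P_0$ on particular data, and Corollary~\ref{cor:frontier} shows that this is unavoidable for a rule that reduces to the CRT. Theorem~\ref{thm:opt} concerns rules that are valid for every array, so knowledge of a particular statistic may permit more. An extended test may use exponentially many contrasts, so Theorem~\ref{thm:complete} does not provide an efficient algorithm. Finally, for hypotheses with cycles we have shown that pairwise tests are incomplete, but not how much power they can lose.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aronow, P. M. (2012). A general method for detecting interference between units in randomized experiments. \emph{Sociol. Methods Res.} 41, 3--16.

Athey, S., Eckles, D. and Imbens, G. W. (2018). Exact p-values for network interference. \emph{J. Amer. Statist. Assoc.} 113, 230--240.

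Barber, R. F., Cand\`es, E. J., Ramdas, A. and Tibshirani, R. J. (2021). Predictive inference with the jackknife+. \emph{Ann. Statist.} 49, 486--507.

Basse, G. W., Feller, A. and Toulis, P. (2019). Randomization tests of causal effects under interference. \emph{Biometrika} 106, 487--494.

Berrett, T. B. and Samworth, R. J. (2023). Optimal nonparametric testing of Missing Completely At Random, and its connections to compatibility. \emph{Ann. Statist.} 51. arXiv:2205.08627.

Bhattacharyya, A., Zhang, B. and Barber, R. F. (2026). Approximating full conformal prediction: distribution free guarantees via the tournament correction. arXiv:2605.29200.

Clauser, J. F., Horne, M. A., Shimony, A. and Holt, R. A. (1969). Proposed experiment to test local hidden-variable theories. \emph{Phys. Rev. Lett.} 23, 880--884.

Dubovitskii, A. Ya. and Milyutin, A. A. (1965). Extremum problems in the presence of restrictions. \emph{USSR Comput. Math. Math. Phys.} 5, 1--80.

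Fagin, R. (1983). Degrees of acyclicity for hypergraphs and relational database schemes. \emph{J. ACM} 30, 514--550.

Fisher, R. A. (1935). \emph{The Design of Experiments}. Oliver and Boyd.

Guan, L. (2024). A conformal test of linear models via permutation-augmented regressions. \emph{Ann. Statist.} 52.

Hoffman, A. J., Kolen, A. W. J. and Sakarovitch, M. (1985). Totally-balanced and greedy matrices. \emph{SIAM J. Algebraic Discrete Methods} 6, 721--730.

\emph{Jackknife+: new insights, extensions and merging} (2026). Preprint, arXiv:2612.13491.

Landau, H. G. (1953). On dominance relations and the structure of animal societies: III. \emph{Bull. Math. Biophys.} 15, 143--148.

Li, Z., Zhou, H. and Zhang, Z. (2026). Group permutation testing in linear model: sharp validity, power improvement, and extension beyond exchangeability. arXiv:2601.17734.

Liu, J. and Zhong, L. (2026). Randomization tests in switchback experiments. arXiv:2602.23257.

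Lubiw, A. (1987). Doubly lexical orderings of matrices. \emph{SIAM J. Comput.} 16, 854--879.

Mafusalov, A. and Uryasev, S. (2018). Buffered probability of exceedance: mathematical properties and optimization. \emph{SIAM J. Optim.} 28, 1077--1103.

Pitman, E. J. G. (1937). Significance tests which may be applied to samples from any populations. \emph{Suppl. J. R. Statist. Soc.} 4, 119--130.

Popescu, S. and Rohrlich, D. (1994). Quantum nonlocality as an axiom. \emph{Found. Phys.} 24, 379--385.

Puelz, D., Basse, G., Feller, A. and Toulis, P. (2022). A graph-theoretic approach to randomization tests of causal effects under general interference. \emph{J. R. Statist. Soc. B} 84, 174--204.

Robins, J. M., VanderWeele, T. J. and Gill, R. D. (2015). A proof of Bell's inequality in quantum mechanics using causal interactions. \emph{Scand. J. Statist.} 42, 329--335.

Rockafellar, R. T. and Royset, J. O. (2010). On buffered failure probability in design and optimization of structures. \emph{Reliab. Eng. Syst. Saf.} 95, 499--510.

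Vorob'ev, N. N. (1962). Consistent families of measures and their extensions. \emph{Theory Probab. Appl.} 7, 147--163.

Wen, K., Wang, T. and Wang, Y. (2025). Residual permutation test for regression coefficient testing. \emph{Ann. Statist.} 53.

Yannakakis, M. (1981). Algorithms for acyclic database schemes. \emph{Proc. VLDB}, 82--94.

Zhang, Y. and Zhao, Q. (2023). What is a randomization test? \emph{J. Amer. Statist. Assoc.} 118, 2928--2942. arXiv:2203.10980.

Zhong, L. (2024). Unconditional randomization tests for interference. arXiv:2409.09243.

}

\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{thm:valid}}

\begin{proof}
Both p-values depend only on $\rho$, $Z$ and the row $\Delta(Z,\cdot)$, which proves the claim about computability. Given $(G,W)$ we have $Z\sim\rho$, so it remains to bound a $\rho$-probability. If $\alpha<\beta$, raising $\alpha$ to $\beta$ enlarges the event and leaves the bound unchanged. We may thus assume $\beta\le\alpha$. Let
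\[
\cA=\{z:P(z)\le\alpha\},\qquad \cB=\{z:P_0(z)\le\beta\}\setminus\cA,\qquad u=\rho(\cA),\qquad v=\rho(\cB).
\]
We must show that $d=u+v-\alpha$ is at most $\beta$.

For $z\in\cA$, define $Q(z)=\max\{\rho(\cR):z\in\cR\subseteq\cA,\ \sigma(z,\cR)\ge0\}$. List $\cA$ as $z_1,\dots,z_k$ in nondecreasing order of $Q$. Lemma~\ref{lem:key}, applied to $\{z_1,\dots,z_j\}$, gives
\begin{equation}\label{eq:Q}
Q(z_j)\ge\rho(z_1)+\dots+\rho(z_j),\qquad j\in[k].
\end{equation}
Since $Q\le P\le\alpha$ on $\cA$, it follows that $u\le\alpha$. We may assume $d>0$, and then $v>0$.

Fix $z\in\cA$ and a set attaining $Q(z)$. Adjoining all $z^*\in\cB$ with $\Delta(z,z^*)\ge0$ keeps the sum $\sigma$ nonnegative, so these $z^*$ have probability at most $\alpha-Q(z)$. The remaining members of $\cB$ lose to $z$, and they have probability at least $(v-\alpha+Q(z))_+$. Also, by antisymmetry, the pairs in $\cB\times\cB$ with $\Delta\ge0$ have product probability at least $v^2/2$. Counting the losses of the members of $\cB$ gives
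\begin{align*}
\beta v\ \ge\ \sum_{z^*\in\cB}\rho(z^*)P_0(z^*)
&\ge\frac{v^2}{2}+\sum_{z\in\cA}\rho(z)\,(v-\alpha+Q(z))_+\\
&\ge\frac{v^2}{2}+\int_0^u(v-\alpha+s)_+\,ds
=\frac{v^2+d^2-(v-\alpha)_+^2}{2},
\end{align*}
where the second line uses \eqref{eq:Q}. If $v\le\alpha$, the right side is at least $vd$, so $d\le\beta$. If $v>\alpha$, rearranging gives
\[
d^2\le\alpha^2-2v(\alpha-\beta)\le\alpha^2-2\alpha(\alpha-\beta)=\beta^2-(\alpha-\beta)^2\le\beta^2.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:bottleneck}}

\begin{proof}
Let $s(z,z^*)=\max\{t(z,z^*),t(z^*,z)\}$, let $r(a)$ be the number of distinct values of $s$ that are at most $a$, and let $K=2/\min_{z\in\cS}\rho(z)$. The contrast
\[
\Delta(z,z^*)=\sign\{t(z,z^*)-t(z^*,z)\}\,K^{r(s(z,z^*))}
\]
has counting p-value \eqref{eq:pirt}. Fix $z$ and write $\tau=\tau(z)$. If $z$ loses to $z^*\ne z$, then $s(z,z^*)=t(z,z^*)\le\tau$. Hence all entries of the row $\Delta(z,\cdot)$ are at most $K^{r(\tau)}$, and every $z^*\ne z$ with $s(z,z^*)>\tau$ has $\Delta(z,z^*)\le-K^{r(\tau)+1}$. A set $\cR$ containing such a $z^*$ has
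\[
\sigma(z,\cR)\le K^{r(\tau)}\{1-K\rho(z^*)\}<0.
\]
So every set allowed in \eqref{eq:P} lies inside the set in \eqref{eq:bottleneck}, and $P\le\Pb$.

The inequality $\Pb\le\Pmm$ holds because $\tau\le\max_{z'}t(z,z')$ and $z$ belongs to the set in \eqref{eq:mm}. Finally, suppose $t(z,\cdot)$ is constant. If $z$ loses to some $z^*\ne z$, then $\tau$ equals that constant and the sets in \eqref{eq:pirt} and \eqref{eq:bottleneck} coincide. Otherwise both sets are $\{z\}$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:opt} and Corollary~\ref{cor:frontier}}

\begin{proof}[Proof of part (a)]
Let $\cR$ be the maximizing set in the statement for $P$, or the set in \eqref{eq:bottleneck} for $\Pb$. Put $\cR'=\cR\setminus\{z\}$. We change the array outside row and column $z$ so that every $b\in\cR'$ has p-value below $\rho(\cR)$. This leaves $q(z)$ unchanged. If $q(z)<\rho(\cR)$, validity would then fail at $\alpha=\max_{b\in\cR}q(b)$. No change is needed when $\cR'$ is empty, so assume that it is not.

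Consider $P$. Every real number is a difference of two values of $f$, so we may prescribe the contrasts directly. For $b,b'\in\cR'$, put $e_b=\rho(z)\Delta(b,z)$ and $\Delta(b,b')=(e_{b'}-e_b)/\rho(\cR')$. Then
\[
\sigma(b,\cR)=\frac{\sum_{b'\in\cR'}\rho(b')e_{b'}}{\rho(\cR')}=-\frac{\rho(z)\sigma(z,\cR)}{\rho(\cR')}<0.
\]
For $c\notin\cR$, make $\Delta(b,c)$ so negative that $\sigma(b,\cdot)<0$ on every set containing $c$. Then only proper subsets of $\cR$ are allowed in the definition of $P(b)$.

Consider $\Pb$, and write $\tau=\tau(z)$. By assumption $t(b,z)<\tau$ for all $b\in\cR'$, and some $b_0\in\cR'$ has $t(z,b_0)=\tau$. Choose $a'<a<\tau$ with $t(b,z)\le a'$ for all $b\in\cR'$. For $b\in\cR'$ and $c\ne z$ set $t(b,c)=a'$, except that $t(b_0,c)=a$ for $c\in\cR'\setminus\{b_0\}$. For $b\in\cR'$ and $c\notin\cR$ set $t(c,b)=\tau$. Then $\tau(b)\le a$ for every $b\in\cR'$, so the set defining $\Pb(b)$ lies in $\cR$. For $b=b_0$ that set omits $z$. For $b\ne b_0$ we have $\tau(b)\le a'$, so it omits $b_0$.
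\end{proof}

\begin{proof}[Proof of part (b)]
The rule $P$ is symmetric and nondecreasing in the row. It is quasi-convex because $\{P\le\alpha\}$ is described by the linear inequalities $\sigma(z,\cR)<0$, over all $\cR\ni z$ with $\rho(\cR)>\alpha$.

Let $q$ be another rule in the class, let $n=|\cS|$, and let $\delta\in\mathbb R^{n-1}$ be a row with $P=k/n$. Some $k-1$ of its entries have a nonnegative sum. Replacing these by their mean does not increase $q$, by symmetry and quasi-convexity. Lowering them to zero does not increase $q$ either. Call the resulting row $\delta'$. There is an antisymmetric matrix whose leading $k\times k$ block is zero and whose first $k$ rows each continue with the other $n-k$ entries of $\delta$. On these $k$ rows the rule takes the value $q(\delta')$. Validity gives $q(\delta)\ge q(\delta')\ge k/n$.
\end{proof}

\begin{proof}[Proof of part (c)]
Choose distinct assignments $a_1,\dots,a_k,b_1,\dots,b_l$. Put $t(a_i,\cdot)=i$, and put $t(c,\cdot)=n+1$ for every unchosen $c$. Put $t(b_j,a_i)=0$ if $i<k-l+j$ and $t(b_j,a_i)=n+1$ otherwise. Let the other entries of $t(b_j,\cdot)$ equal $j$.

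Counting itself, $a_i$ loses to $i$ of the $a$'s and to at most $k-i$ of the $b$'s. Likewise $b_j$ loses to $j$ of the $b$'s and to $l-j+1$ of the $a$'s. There are no other losses for these assignments. Thus $\Pb(a_i)=P_0(a_i)\le k/n$ and $P_0(b_j)=(l+1)/n$. The chosen assignments have probability $(k+l)/n=\alpha+\beta-1/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frontier}]
By Proposition~\ref{prop:bottleneck}, $q=\min(c_1\Pb,c_2P_0)$ obeys the two upper bounds and has $\rho\{q\le\gamma\}\le\gamma/c_1+\gamma/c_2$. Conversely, use the array from part (c) with $k=\lfloor n/(2c_1)\rfloor$ and $l=\lfloor n/(2c_2)\rfloor-1$. Any rule obeying the upper bounds is at most $1/2$ on all $k+l$ chosen assignments. Validity forces $(k+l)/n\le1/2$, and letting $n\to\infty$ gives $1/c_1+1/c_2\le1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:complete}}

We begin with a reduction used in parts (a) and (b). Let $p$ be valid and fix a nonempty $\cR\subseteq\cZ$. For $z\in\cR$, let $\Gamma_z=\{y:p(z,y)<\pi(\cR)\}$. These sets are \emph{incompatible}, meaning that no $x$ has $x_{\cO_z}\in\Gamma_z$ for all $z\in\cR$. Otherwise validity would fail at $\alpha=\max_{z\in\cR}p(z,x_{\cO_z})$.

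It suffices to find, for each $\cR$, a nonempty $\cC\subseteq\cR$ and an antisymmetric $h(z,z^*)$ depending only on $x_{\cO_z\cap\cO_{z^*}}$ such that
\begin{equation}\label{eq:cert}
\sum_{z^*\in\cC}h(z,z^*)<0\quad\text{whenever }z\in\cC\text{ and }x_{\cO_z}\in\Gamma_z.
\end{equation}
Take $\cC_{\cR}=\cC$ and $\Delta_{\cR}(z,z^*)=h(z,z^*)/\{\pi(z)\pi(z^*)\}$ on $\cC\times\cC$, with zero elsewhere. Then every $\cR$ allowed in \eqref{eq:ext} has $\pi(\cR)\le p(z,x_{\cO_z})$, so the unconditional test dominates $p$.

\begin{proof}[Proof of part (a)]
Each $\Gamma_z$ is open and convex. If some $\Gamma_z$ is empty, $\cC=\{z\}$ satisfies \eqref{eq:cert} vacuously. Otherwise $\prod_{z\in\cR}\Gamma_z$ is a nonempty open convex set that misses the linear subspace of all vectors $(x_{\cO_z})_{z\in\cR}$. By the separating hyperplane theorem, there is a linear functional $\sum_z\ell_z$ that vanishes on the subspace and is negative on the product.

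Let $\cC=\{z:\ell_z\ne0\}$, which is nonempty, and put $c_z=\sup_{\Gamma_z}\ell_z$ for $z\in\cC$. These numbers are finite and their sum is at most zero. Because $\Gamma_z$ is open, $\ell_z<c_z$ on $\Gamma_z$. Increase one $c_z$ so that the sum is exactly zero. Write $\ell_z(x_{\cO_z})=\sum_{v\in\cO_z}a_{zv}x_v$, and let $n_v$ be the number of members of $\cC$ that reveal $v$. Vanishing on the subspace means that the $a_{zv}$ of these members sum to zero. Define
\[
h(z,z^*)=\sum_{v\in\cO_z\cap\cO_{z^*}}\frac{a_{zv}-a_{z^*v}}{n_v}\,x_v-\frac{c_z-c_{z^*}}{|\cC|}.
\]
Then $\sum_{z^*\in\cC}h(z,z^*)=\ell_z(x_{\cO_z})-c_z$, which gives \eqref{eq:cert}.
\end{proof}

\begin{proof}[Proof of part (b), sufficiency]
We use the following result (Hoffman et al., 1985; Lubiw, 1987). If a $0$--$1$ matrix has no submatrix that is the vertex--edge incidence matrix of a cycle of length at least three, then its rows and columns can be ordered so that it has no submatrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$.

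Suppose $H$ has no cycle, and order the matrix $1\{v\in\cO_z\}$ in this way, with assignments as rows. Let $|\cR|\ge2$ and let $z_1$ be the first member of $\cR$. A later assignment that reveals a cell of $\cO_{z_1}$ also reveals all later cells of $\cO_{z_1}$. So the sets $\cO_{z_1}\cap\cO_z$, $z\in\cR\setminus\{z_1\}$, are nested. Let $\cI=\cO_{z_1}\cap\cO_{z_2}$ be the largest of them. No other member of $\cR$ reveals a cell of $\cO_{z_1}\setminus\cI$.

We prove by induction on $|\cR|$ that any incompatible sets $(\Gamma_z)_{z\in\cR}$ admit a bounded $h$ for which the sums in \eqref{eq:cert}, with $\cC=\cR$, are at most $-1$. If $|\cR|=1$, the only set is empty and $h=0$ works. Otherwise take $z_1,z_2,\cI$ as above, and let $\mathcal E$ be the projection of $\Gamma_{z_1}$ onto the cells in $\cI$. Delete $z_1$ and replace $\Gamma_{z_2}$ by $\Gamma_{z_2}\cap\{x_{\cI}\in\mathcal E\}$. The new sets are incompatible, since a solution could be changed on $\cO_{z_1}\setminus\cI$ to solve the old system.

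Let $h'$ be given by induction, and let $M$ bound the absolute values of its row sums for all $x$. Put $h=2h'$ on pairs in $\cR\setminus\{z_1\}$. Put
\[
h(z_2,z_1)=-h(z_1,z_2)=
\begin{cases}
1,&x_{\cI}\in\mathcal E,\\
-2M-1,&x_{\cI}\notin\mathcal E,
\end{cases}
\]
and let $h$ vanish on the other pairs involving $z_1$. On $\Gamma_{z_1}$, the row sum of $z_1$ is $-1$. On the original $\Gamma_{z_2}$, the row sum of $z_2$ is at most $-2+1$ if $x_{\cI}\in\mathcal E$, and at most $2M-(2M+1)$ otherwise. Every other $z$ has row sum at most $-2$ on $\Gamma_z$. This completes the induction.
\end{proof}

\begin{proof}[Proof of part (b), necessity]
Take a cycle, and write $\cZ_0=\{z_1,\dots,z_k\}$ and $v_0=v_k$. Among the cells of the cycle, $z_j$ reveals exactly $v_{j-1}$ and $v_j$. Let $\Gamma_j$ be the event $x_{v_{j-1}}=x_{v_j}$ for $j<k$, and let $\Gamma_k$ be the event $x_{v_{k-1}}\ne x_{v_k}$. Put $\alpha_0=\pi(\cZ_0)-\min_j\pi(z_j)$. Define $p(z_j,\cdot)=\alpha_0$ on $\Gamma_j$, and $p=1$ in all other cases. The $k$ events cannot all hold, so $p$ is valid.

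We use a cyclic version of the distribution of Popescu and Rohrlich (1994). Let $\xi$ be uniform on $\{0,1\}$. Let the random schedule $X^{(j)}$ vanish outside $(v_{j-1},v_j)$, where it equals $(\xi,\xi)$ for $j<k$ and $(\xi,1-\xi)$ for $j=k$. Then $X^{(j)}$ always satisfies $\Gamma_j$. For $j\ne l$, the set $\cO_{z_j}\cap\cO_{z_l}$ contains at most one cell of the cycle, so $X^{(j)}$ and $X^{(l)}$ have the same distribution on it. Hence every pairwise imputable contrast satisfies
\[
\mathbb E\,\Delta(z_j,z_l,X^{(j)})=-\mathbb E\,\Delta(z_l,z_j,X^{(l)}).
\]

Suppose an extended pairwise test dominates $p$. Fix $g$ such that $\cR=\cZ_0\cap\cS_g$ is nonempty. Apply Lemma~\ref{lem:key} to $\cC_{\cR}$ and the expected values of $\Delta_{\cR}$ just displayed. It gives a $z_j\in\cC_{\cR}$ for which the sum in \eqref{eq:ext} has nonnegative expectation under $X^{(j)}$. For some value of $X^{(j)}$ the sum is then nonnegative, and at that value
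\[
\pi_g(\cZ_0)=\pi_g(\cR)\le P(z_j)\le\alpha_0.
\]
Thus $\pi_g(\cZ_0)\le\alpha_0$ for every $g$. Averaging over $G$ gives $\pi(\cZ_0)\le\alpha_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of part (c)]
Suppose each cell is either common to all assignments or private to one, and let $p$ be valid. Let $T(z)$ be the infimum of $p(z,\cdot)$ over the private cells of $z$, with the common cells held at their values in $x$. This statistic is imputable. Fix $z$ and $\varepsilon>0$. The private cells can be chosen so that $p(z^*,\cdot)\le T(z)+\varepsilon$ simultaneously for all $z^*$ with $T(z^*)\le T(z)$. Validity gives $\Pcrt(z)\le T(z)+\varepsilon$ for the unconditional test. Hence $\Pcrt(z)\le T(z)\le p(z,x_{\cO_z})$.

Conversely, suppose a cell $v$ is revealed by distinct $z_1,z_2$ but not by $z_3$. Let $p(z_1,\cdot)=\pi(z_1)$ if $x_v>0$, let $p(z_2,\cdot)=\pi(z_2)$ if $x_v\le0$, and let $p=1$ otherwise. This p-value is valid. Suppose an imputable CRT dominates it. Since $\Pcrt(z)\ge\pi_g(z)$, we have $\pi_g(z_j)\le\pi(z_j)$ for $j=1,2$ and all $g$. Averaging over $G$ forces equality for all $g$. Domination then requires $T_g(z_1)<T_g(z_2)$ when $x_v>0$, and $T_g(z_2)<T_g(z_1)$ when $x_v\le0$. But some $\cS_g$ contains $z_3$, and for this $g$ the statistic cannot depend on $x_v$.
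\end{proof}

\section{Proof of Proposition~\ref{prop:stable}}

\begin{proof}
Call $z^*$ good if it is not counted in $\delta$. The assignment $z$ loses to every good $z^*$ with $T(z^*)\le T(z)-2\eta$, which gives the lower bound.

For the upper bound, suppose $\sigma(z,\cR)\ge0$. Let $r$ be the probability of the good $z^*\in\cR$ with $T(z^*)>T(z)+3\eta$. Then
\[
r\,e^{\lambda(T(z)+2\eta)}\le\sum_{z^*\in\cR}\rho(z^*)e^{\lambda t(z^*,z)}
\le\sum_{z^*\in\cR}\rho(z^*)e^{\lambda t(z,z^*)}
\le e^{\lambda(T(z)+\eta)}+\delta e^{\lambda}.
\]
Hence $r\le e^{-\lambda\eta}+\delta e^\lambda$. The claim follows from $\rho(\cR)\le F(T(z)+3\eta)+r+\delta$.
\end{proof}

\end{document}
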